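# Average performance of greedy sparse approximation without coefficient decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that greedy algorithms can reach the average case sparsity levels of Basis Pursuit in every incoherent dictionary, without any decay of the coefficients. A slightly randomised Orthogonal Matching Pursuit (OMP) recovers $S$-sparse signals with random signs and arbitrary magnitudes in exactly $S$ steps. For random supports in an incoherent tight frame of $K$ atoms in $\mathbb R^d$, this holds up to $S\approx d/\operatorname{polylog}K$. For Gaussian coefficients, deterministic stagewise OMP succeeds in $O(\log K)$ stages up to $S\approx d/\log K$, which matches the classical guarantee for Basis Pursuit up to constants. In contrast, plain OMP can fail on most supports of size $d^{3/4}\log d$, for all signs and however long it runs.

**Keywords:** sparse approximation; Orthogonal Matching Pursuit; stagewise OMP; average case analysis; square-root bottleneck

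## 1 Introduction

Let $\Phi=(\varphi_1,\dots,\varphi_K)$ be a dictionary of $K\ge2$ unit norm atoms in $\mathbb R^d$. Given a signal $y=\Phi_Ix_I$ with $|I|=S\ll d$, we want to find the support $I$. We write $Q_J$ for the orthogonal projection onto the complement of the span of $\Phi_J$, and $r_J=Q_Jy$ for the residual.

The two standard methods are Basis Pursuit (BP), which minimises $\|x\|_1$ subject to $\Phi x=y$, and Orthogonal Matching Pursuit (OMP) [10]. Starting from $J=\emptyset$, OMP repeatedly adds to $J$ an index that maximises $|\langle\varphi_k,r_J\rangle|$.

Their guarantees depend on the hollow Gram matrix $H=\Phi^\star\Phi-\mathbb I$ through
$$\mu=\max_{j,k}|H_{jk}|,\qquad \delta_I=\|H_{II}\|,\qquad \nu_I=\max_k\|H_{Ik}\|\le\mu\sqrt S .$$
Here $\|\cdot\|$ is the Euclidean or the operator norm. Throughout, $\ell=m\log K$ with $m\ge1$. The letters $C$ and $\kappa$ denote large and small absolute constants, and $C$ may change from line to line.

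In the worst case both methods succeed if $2S\mu<1$ [15]. For overcomplete dictionaries this means $S\lesssim\sqrt d$, the square-root bottleneck. To get past it one considers the model
$$y=\sum_{j\in I}x_j\varphi_j,\qquad x_j=c_j\sigma_j,\tag{1}$$
with fixed magnitudes $c_j>0$ and independent Rademacher signs $\sigma_j$. We set $x_k=0$ for $k\notin I$. Whatever the magnitudes, BP succeeds except with probability $K^{-m}$ if $\delta_I\le\frac12$ and $\nu_I^2\ell\le\kappa$ [16]. For random supports in a tight frame with $\mu\lesssim1/\log K$, this allows $S\approx d/\log K$; see also [4].

The corresponding results for greedy methods restrict the magnitudes. Thresholding needs them to be comparable [13]. Schnass [12], whose paper is our starting point, showed that OMP succeeds for magnitudes decaying like $\alpha^j$ if $S\mu^2\log K\lesssim1-\alpha$. Extensions cover non-uniform supports [11] and perturbed dictionaries [9]. For equally sized or Gaussian coefficients, however, the conditions in [11, 12] fall back to the square-root bottleneck.

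Results without decay ask more of the dictionary, such as independent random atoms [18] or the restricted isometry property [8]. For dictionaries with small average coherence, a guarantee for OMP is stated in [5]. The statistical orthogonality condition behind that line of work [2] concerns a fixed coefficient vector, while the coefficients of a residual depend on the earlier choices. Controlling this dependence is our main task.

**Contribution:** We remove the need for decay for two versions of OMP. The first, OMP$_\beta$, replaces the maximum by a random choice. It
$$\text{adds }k\text{ to }J\text{ with probability }\quad\frac{|\langle\varphi_k,r_J\rangle|^\beta}{\sum_i|\langle\varphi_i,r_J\rangle|^\beta},$$
so plain OMP is the limit $\beta\to\infty$. Random selection in OMP was proposed for denoising in [7], and power weights appear for the Kaczmarz method in [14]. We prove three results.

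- OMP$_\beta$ recovers the support for arbitrary magnitudes. It needs the same condition on $\nu_I$ as BP, and a condition on $\delta_I$ that is stronger only by logarithmic factors (Theorem 1).
- For Gaussian coefficients, stagewise OMP [6] with halving thresholds needs neither randomisation nor extra logarithms (Theorem 4).
- Theorem 1 is false for plain OMP, by a polynomial factor in $S$, even with unlimited iterations (Theorem 5).

**Organisation:** Section 2 treats OMP$_\beta$ for noiseless signals, and Section 3 adds noise and dictionary perturbations. Section 4 covers stagewise OMP and Section 5 the limits of plain OMP. Section 6 discusses what remains open.

## 2 Noiseless Case

**Theorem 1.** *Let $y$ be drawn from (1) with arbitrary magnitudes, and suppose that*
$$\nu_I^2\,\ell\le\kappa,\qquad \beta\ge C\ell,\qquad \beta\,\delta_I\,\ell\log(2S)\le\kappa .\tag{2}$$
*Then, except with probability $K^{-m}$, OMP$_\beta$ selects exactly the atoms of $I$ in its first $S$ steps.*

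We first explain the idea. For a fixed $J\subset I$, the random signs make $r_J$ nearly orthogonal to all wrong atoms. But there are $2^S$ sets $J$, and the algorithm chooses among them by looking at the signs. In [12], decay is used to reduce the number of sets that can occur.

We instead condition on the entire run of the algorithm and ask what it reveals about the signs. The algorithm treats $y$ and $-y$ alike, so the signs remain centred. The danger is that their conditional law splits into two lumps around some $\pm\sigma^*$. The following lemma excludes this when the likelihood of the run is smooth enough.

**Lemma 2.** *On $\{\pm1\}^N$ consider a finite sum*
$$F(\sigma)=\sum_af_a\big(\sigma_{j(a)}\langle b_a,\sigma\rangle\big),$$
*where the first four derivatives of $f_a:\mathbb R\to\mathbb R$ are bounded in modulus by $q_a$. Suppose that for all $j$ and all $z\in\mathbb R^N$*
$$\sum_{a:\,j(a)=j}q_a\le\Lambda,\qquad \sum_i\max_{a:\,j(a)=i}\langle b_a,z\rangle^2\le b^2\|z\|^2,$$
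*with $\Lambda\ge1$ and $\Lambda b\le\frac1{16}$. Then the probability measure $\pi\propto e^F$ satisfies, for all $v\neq0$ and $\theta>0$,*
$$\pi\big(|\langle v,\sigma\rangle|>\theta\big)\le2\exp\big(-\theta^2/(8\|v\|^2)\big).$$

The proof bounds the discrete Hessian of $F$ and deduces a spectral gap. That a small Hessian implies a spectral gap is due to Anari et al. [1]. We include a short derivation by the Bochner method of [3].

**Proof of Lemma 2.** Let $\sigma^i$ be $\sigma$ with the $i$-th sign flipped. Define $A=A(\sigma)$ by $A_{ii}=0$ and
$$4A_{ik}=F(\sigma^{ik})-F(\sigma^i)-F(\sigma^k)+F(\sigma),\qquad i\ne k.$$

*Step 1: $\|A\|\le\frac12$.* The entry $b_a(j(a))$ has modulus at most $b$ and only shifts the argument of $f_a$. We may therefore set it to zero, at the price of doubling $b$.

Fix $\sigma$ and put $u_a=\sigma_{j(a)}\langle b_a,\sigma\rangle$, $\Xi_{ai}=-2\sigma_{j(a)}b_a(i)\sigma_i$ and $\eta=4b$. Flipping a sign $i\ne j(a)$ adds $\Xi_{ai}$ to $u_a$, while flipping the sign $j(a)$ negates $u_a$. For a unit vector $z$ let $\alpha_a=|(\Xi z)_a|$ and $\alpha'_a=\sum_i\Xi_{ai}^2|z_i|$. The rows of $\Xi$ have norm at most $\eta$, so the hypotheses and Cauchy–Schwarz give
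$$\sum_aq_a\alpha_a^2\le\Lambda\eta^2,\qquad \sum_aq_a\alpha_a'^2\le\eta^2\sum_iz_i^2\sum_aq_a\Xi_{ai}^2\le\Lambda\eta^4 .$$
Off the diagonal we have $4A=M+B+B^\star$, where
$$M_{ik}=\sum_aD_a(\Xi_{ai},\Xi_{ak}),\qquad B_{ik}=\sum_{a:\,j(a)=i}D'_a(\Xi_{ak}),$$
$$D_a(\xi,\xi')=f_a(u_a+\xi+\xi')-f_a(u_a+\xi)-f_a(u_a+\xi')+f_a(u_a),$$
$$D'_a(\xi)=f_a(-u_a-\xi)-f_a(-u_a)-f_a(u_a+\xi)+f_a(u_a).$$

Write $D_a=\int_0^\xi\int_0^{\xi'}f_a''(u_a+s+s')\,ds'\,ds$. The integrand differs from $f_a''(u_a+s)+f_a''(u_a+s')-f_a''(u_a)$ by at most $q_a|ss'|$. Hence, up to an error of at most $q_a\xi^2\xi'^2$,
$$D_a(\xi,\xi')=f_a''(u_a)\xi\xi'+R_a(\xi)\xi'+\xi R_a(\xi'),\qquad |R_a(\xi)|\le q_a\xi^2 .$$
This gives $|\langle z,Mz\rangle|\le\sum_aq_a(\alpha_a+\alpha_a')^2\le\Lambda(\eta+\eta^2)^2$.

Similarly, $D_a'(\xi)=-(f_a'(u_a)+f_a'(-u_a))\xi$ up to an error of at most $q_a\xi^2$. Thus $|(Bz)_i|\le\sum_{a:\,j(a)=i}q_a(2\alpha_a+\alpha'_a)$, and Cauchy–Schwarz gives $\|B\|\le\Lambda(2\eta+\eta^2)$.

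The diagonal of $B$ vanishes, and deleting the diagonal of the symmetric matrix $M$ at most doubles its norm. Since $\eta\le\Lambda\eta\le\frac14$,
$$4\|A\|\le2\Lambda(\eta+\eta^2)^2+2\Lambda(2\eta+\eta^2)\le2 .$$

*Step 2: a variance bound.* Put $p_i=\sqrt{\pi(\sigma^i)/\pi(\sigma)}$, $\nabla_ig=g(\sigma^i)-g(\sigma)$ and $\mathcal Lg=\sum_ip_i\nabla_ig$. The operator $\mathcal L$ is self-adjoint on $L^2(\pi)$, with
$$\mathcal E(g):=-\mathbb E_\pi[g\mathcal Lg]=\tfrac12\mathbb E_\pi\sum_ip_i(\nabla_ig)^2 .$$
For $i\ne k$, the weight $\pi p_ip_ke^{A_{ik}}$ is the geometric mean of $\pi$ over the square $\{\sigma,\sigma^i,\sigma^k,\sigma^{ik}\}$, so it is constant on that square. The sum of $\nabla_ig\nabla_kg$ over the square is $(\nabla_i\nabla_kg)^2$. Hence $\mathbb E_\pi[p_ip_ke^{A_{ik}}\nabla_ig\nabla_kg]\ge0$.

Since $|e^{A_{ik}}-1-A_{ik}|\le A_{ik}^2$, the matrix $(e^{A_{ik}}-1)_{ik}$ has norm at most $\|A\|+\max_i\sum_kA_{ik}^2\le\frac34$. Therefore
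$$\mathbb E_\pi(\mathcal Lg)^2\ge\mathbb E_\pi\Big[\sum_i(p_i\nabla_ig)^2-\sum_{i\ne k}(e^{A_{ik}}-1)\,p_i\nabla_ig\;p_k\nabla_kg\Big]\ge\tfrac14\mathbb E_\pi\sum_i(p_i\nabla_ig)^2\ge\tfrac12\mathcal E(g).$$
The last step pairs $\sigma$ with $\sigma^i$ and uses $\pi(\sigma)+\pi(\sigma^i)\ge2\sqrt{\pi(\sigma)\pi(\sigma^i)}$.

All non-zero eigenvalues of $-\mathcal L$ are thus at least $\frac12$, so $\operatorname{Var}_\pi g\le2\mathcal E(g)$. As $\mathbb E_\pi p_i\le1$, we obtain $\operatorname{Var}_\pi\langle v,\sigma\rangle\le4\|v\|^2$.

*Step 3: tails.* Adding $t\langle v,\sigma\rangle$ to $F$ does not change $A$. By Step 2, the second derivative of $t\mapsto\log\mathbb E_\pi e^{t\langle v,\sigma\rangle}$ is therefore at most $4\|v\|^2$ everywhere. The first derivative vanishes at $0$ because $F$ is even. So $\mathbb E_\pi e^{t\langle v,\sigma\rangle}\le e^{2t^2\|v\|^2}$, and Markov's inequality gives the claim. ∎

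**Proof of Theorem 1.** By (2) we may assume $\delta_I\le\frac12$ and $\beta\ge8$. For $J\subsetneq I$, $L=I\setminus J$ and $k\notin J$ we have
$$\langle\varphi_k,r_J\rangle=x_k+\langle h_{Jk},x_L\rangle,\qquad h_{Jk}=H_{Lk}-H_{LJ}(\mathbb I+H_{JJ})^{-1}H_{Jk},\tag{3}$$
and $\|h_{Jk}\|\le2\|H_{Ik}\|$. Let $a_J=\max_{j\in L}c_j$, and define $b_{Jk}$ by $\langle h_{Jk},x_L\rangle=a_J\langle b_{Jk},\sigma\rangle$. Then
$$\|b_{Jk}\|\le2\delta_I\quad(k\in L),\qquad \|b_{Jk}\|\le2\nu_I\quad(k\notin I).\tag{4}$$

*Step 1: an auxiliary process.* Fix a smooth, compactly supported $\chi$ with $|\chi|\le2$ and $\chi(u)=u$ on $[-1,1]$. For $\alpha\in[\frac12,1]$ let
$$W_\alpha(u)=(\alpha+\chi(u)/\beta)^\beta .$$
Then $|\log(W_\alpha/\alpha^\beta)|\le8$. The first four derivatives of $\log W_\alpha$ are bounded by $C$, and those of $W_\alpha$ by $C\alpha^\beta$.

Given $\sigma$, we run a continuous-time Markov chain from $J=\emptyset$ to $J=I$. In state $J$, each index in $\mathcal A_J=\{j\in I\setminus J:c_j\ge a_J/2\}$ is added at rate
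$$w_{Jj}(\sigma)=W_{c_j/a_J}\big(\beta\sigma_j\langle b_{Jj},\sigma\rangle\big).$$
Equivalently, $j$ is added when its accumulated rate reaches an independent standard exponential variable $\xi_j$.

The *record* of the chain consists of the states $J_t$, the holding times $T_t$ and the added indices $j_t$, for $0\le t<S$. By Bayes' formula, the law of $\sigma$ given the record is proportional to $e^F$, where
$$F(\sigma)=\sum_t\sum_{j\in\mathcal A_{J_t}}\Big(\mathbf 1_{j=j_t}\log w_{J_tj}(\sigma)-T_t\,w_{J_tj}(\sigma)\Big).$$
This has the form required in Lemma 2, with $a=(t,j)$, vectors $\beta b_{J_tj}$, and
$$q_{tj}=C\big(\mathbf 1_{j=j_t}+T_t(c_j/a_{J_t})^\beta\big).$$
We have $\sum_tq_{tj}\le C(1+e^8\xi_j)$. So, except with probability $K^{-m}/3$, the record satisfies the first hypothesis of the lemma with $\Lambda=C\ell$.

*Step 2: a maximal inequality.* For every matrix $M$ and vector $v$,
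$$\sum_j\max_t\,(MQ_{J_t}v)_j^2\le\log_2^2(2S)\,\|M\|^2\|v\|^2 .\tag{5}$$
This follows from the Rademacher–Menshov argument. The vectors $Q_{J_t}v$ are the partial sums of an orthogonal decomposition of $v$ into $S$ terms. Each partial sum uses at most one dyadic block from each of at most $\log_2(2S)$ scales. Apply Cauchy–Schwarz over the scales, and note that the blocks $v'$ of one scale satisfy $\sum\|Mv'\|^2\le\|M\|^2\|v\|^2$.

For $z\in\mathbb R^I$, the vector $\Phi_I^\dagger Q_J\Phi_Iz$ agrees with $z$ on $L$. So for $j\in L$,
$$\langle h_{Jj},z_L\rangle=\big(H_{II}\Phi_I^\dagger Q_J\Phi_Iz\big)_j .$$
For $n\in\mathbb Z$ define $z^n_i=2^{-n}c_iz_i\mathbf 1_{c_i\le2^n}$, so that $\sum_n\|z^n\|^2\le\frac43\|z\|^2$. If $2^{n-1}<a_J\le2^n$, then $|\langle b_{Jj},z\rangle|\le2|\langle h_{Jj},z^n_L\rangle|$. We apply (5) with $M=H_{II}\Phi_I^\dagger$ and $v=\Phi_Iz^n$, and sum over $n$, to get
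$$\sum_j\max_{t:\,j\in\mathcal A_{J_t}}\langle b_{J_tj},z\rangle^2\le C\delta_I^2\log^2(2S)\,\|z\|^2 .\tag{6}$$
Thus the second hypothesis holds with $b=C\beta\delta_I\log(2S)$. By (2), $\Lambda b\le\frac1{16}$.

*Step 3: the auxiliary path is good.* Call the path $(J_t)$ *good* for $\sigma$ if for all $t$
$$|\langle b_{J_tk},\sigma\rangle|\le1/\beta\quad(k\in I\setminus J_t),\qquad |\langle b_{J_tk},\sigma\rangle|\le1/2\quad(k\notin I).$$
Given the record, these are at most $SK$ conditions on fixed linear forms. For a record as in Step 1, Lemma 2, (4) and (2) show that each fails with probability at most $2e^{-\ell/(C\kappa)}$. For small $\kappa$, the path is therefore good except with total probability $2K^{-m}/3$.

*Step 4: comparison with OMP$_\beta$.* In a state $J$ of a good path, (3) gives
$$|\langle\varphi_j,r_J\rangle|^\beta=a_J^\beta\,w_{Jj}(\sigma)\qquad(j\in\mathcal A_J).$$
The largest inner product is at least $\frac78a_J$ in modulus, while those outside $\mathcal A_J$ are at most $\frac58a_J$. So OMP$_\beta$ chooses from $\mathcal A_J$ with probability at least $1-K(5/7)^\beta$. Conditionally on doing so, it moves like the auxiliary chain.

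Hence, for every $\sigma$, each good path is at least $1-SK(5/7)^\beta$ times as likely under OMP$_\beta$ as under the chain. For $\beta\ge C\ell$ this factor is at least $1-K^{-m}/3$. Summing over good paths and averaging over $\sigma$ completes the proof. ∎

The required randomisation is slight. By a union bound, except with probability $K^{-m}$ each of the $S$ selected atoms attains at least the fraction $1-3\ell/\beta$ of the largest inner product. For the largest admissible $\beta$, the loss equals $\delta_I$ up to logarithmic factors.

To see which sparsity levels are covered, let $I$ be uniformly random and put $p=S\|\Phi\|^2/K$. By [11, Section 3], for $r\ge2e^2p$ and $v>0$,
$$\mathbb P(\delta_I\ge r)\le216K\exp\Big(-\min\Big\{\frac{r^2}{4e^2p},\frac r{2\mu}\Big\}\Big),\qquad \mathbb P(\nu_I\ge v)\le2K\Big(\frac{ep}{v^2}\Big)^{v^2/\mu^2}.$$
Hence, if $\varepsilon:=\|\Phi\|\sqrt{S\ell/K}+\mu\ell\le1$, then except with probability $K^{-m}$
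$$\delta_I+\nu_I\sqrt\ell+\mu\ell\le C\varepsilon .\tag{7}$$
For a tight frame, $\|\Phi\|^2=K/d$. With $m=1$ and $\beta=C\log K$, Theorem 1 then applies whenever
$$\mu\lesssim1/\log^4K\qquad\text{and}\qquad S\lesssim d/\log^7K .$$
The magnitudes may depend on the support in any way.

## 3 Noisy Case

We now allow a perturbation that is linear in the signs. Let $\sigma$ be a Rademacher vector whose index set contains $I$, let $E$ be a fixed matrix, and set
$$\tilde y=\sum_{j\in I}c_j\sigma_j\varphi_j+E\sigma,\qquad\|E\|\le\rho .\tag{8}$$

**Theorem 3.** *Let $\tilde y$ be drawn from (8), and suppose that (2) holds. Then, except with probability $K^{-m}$, OMP$_\beta$ selects only atoms of $I$ until it has found all those with*
$$c_j\ge c_*:=\kappa^{-1}\rho\,\beta\,\ell\log(2S).$$

**Proof.** We repeat the proof of Theorem 1 with $b_{Jk}$ replaced by $b_{Jk}+E^\star Q_J\varphi_k/a_J$, and stop the chain once $J=I$ or $a_J<c_*$. The stopping rule depends only on the state, so the formula for $F$ remains valid.

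The bounds in (4) increase by at most $\rho/c_*$. By (5) with $M=\Phi_I^\star$ and $v=Ez$, inequality (6) holds with $\delta_I+\rho/c_*$ in place of $\delta_I$. By the choice of $c_*$, the ratio $\rho/c_*$ obeys the bound that (2) imposes on $\delta_I$. The remaining steps are unchanged. ∎

The model covers two situations, also in combination.

- **Noise with independent symmetric entries bounded by $\rho$.** Condition on the moduli of the entries, which then form a diagonal matrix $E$. For Gaussian noise of standard deviation $\rho_0$ and $d\le K$, one can take $\rho=C\rho_0\sqrt\ell$, at the cost of a further failure probability $K^{-m}$. All atoms a polylogarithmic factor above the noise level are then found.
- **Signals generated by a different dictionary $\Psi$**, as in dictionary learning. Here $E=(\Psi_I-\Phi_I)\operatorname{diag}(c)$. For $m=1$ and $\beta=C\log K$, the full support is found if $\|\Psi_I-\Phi_I\|\log^3K\lesssim\min_jc_j/\max_jc_j$.

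## 4 Stagewise Case

For Gaussian coefficients, the signal itself supplies enough randomness. We consider stagewise OMP with thresholds $\tau_n=2^{-n}$. Starting from $J_0=\emptyset$, it sets
$$J_{n+1}=J_n\cup\{k:|\langle\varphi_k,r_{J_n}\rangle|>\tau_n\}$$
until the residual vanishes. The original version in [6] uses thresholds proportional to the norm of the residual instead.

**Theorem 4.** *Let $y=\Phi_Ix_I$ with independent standard Gaussian coefficients, and suppose that*
$$\vartheta:=\delta_I+\nu_I\sqrt\ell+\mu\ell\le\kappa .$$
*Then, except with probability $K^{-m}$, stagewise OMP selects no atom outside $I$ and stops with $J=I$ after at most $C\ell$ stages.*

When an atom is selected, its inner product lies between two consecutive thresholds, one of which has been shifted by the previous projection. We record the stage of each atom and its relative position in this interval. Given this record, $x$ turns out to be linear in a vector of signs, so Lemma 2 applies again.

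**Proof.** We analyse the algorithm restricted to the atoms of $I$, and show that no other atom would have passed a threshold. We write $x$ for $x_I$.

*Step 1: a change of variables.* Fix an ordered partition $(B_0,B_1,\dots)$ of $I$, with empty parts allowed. Let $n(j)$ be the index of the part containing $j$. Put
$$J_n=\bigcup_{i<n}B_i,\qquad L_n=I\setminus J_n,\qquad G^n=\Phi_{L_n}^\star Q_{J_n}\Phi_{L_n},\qquad\Theta=\operatorname{diag}(\tau_{n(j)}).$$
The numbers $\gamma_k^n=\langle\varphi_k,Q_{J_n}\Phi_Ix\rangle$ are linear in $x$. For $j\in B_n$ define
$$p_j=\gamma_j^n/\tau_n,\qquad u_j=(\gamma_j^{n-1}-\gamma_j^n)/\tau_n,$$
with $u_j=0$ if $n=0$. Then $p=(\mathbb I+U)\Theta^{-1}x$ and $u=Vp$, where the only non-zero blocks of $U$ and $V$ are
$$U_{B_nB_{n+i}}=2^{-i}(G^n-\mathbb I)_{B_nB_{n+i}}\quad(i\ge0),\qquad V_{B_{n+1}B_n}=2G^n_{B_{n+1}B_n}(G^n_{B_nB_n})^{-1}.$$

Suppose the restricted algorithm selects $B_n$ in stage $n$, for every $n$. Then $|p_j|>1$ for all $j$, and $|p_j+u_j|\le2$ for $j\notin B_0$. Define
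$$\sigma_j=\operatorname{sign}p_j,\qquad s_j=\frac{|p_j|-1}{1-\sigma_ju_j},\qquad D=\mathbb I+\operatorname{diag}(s).$$
For $j\notin B_0$ we have $0<|p_j|-1\le1-\sigma_ju_j$, so $s_j\in(0,1]$. For $j\in B_0$ we have $D_{jj}=|p_j|>1$. In both cases $p_j=\sigma_j(1+s_j)-s_ju_j$, that is,
$$(\mathbb I+\operatorname{diag}(s)V)(\mathbb I+U)\Theta^{-1}x=D\sigma .\tag{9}$$

The *record* now consists of the partition and $s$. Together with $\sigma$, it determines $x$ through (9).

The Jacobian of $x\mapsto p$ depends only on the partition. Since $u_j$ depends only on earlier stages, the map $s\mapsto p$ is triangular for fixed $\sigma$, with Jacobian $\prod_j(1-\sigma_ju_j)$. So, given the record, the probability of $\sigma$ is proportional to
$$e^{-\|x\|^2/2}\prod_j(1-\sigma_ju_j)\tag{10}$$
if the vector $x$ from (9) really produces this record and these signs. Otherwise it is zero.

*Step 2: most records are regular.* Call a record *regular* if
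$$\|DH_{II}D\|\le C\vartheta,\qquad\max_k\|DH_{Ik}\|\le C\vartheta/\sqrt\ell .$$
We show that this fails with probability at most $K^{-m}/3$.

Let $X=\operatorname{diag}(x)$, and let $M$ be a fixed matrix with at most $K$ columns and rows $m_j$ of norm at most $r$. For independent symmetric matrices $Y_j$ and $\theta>0$, [17, Theorem 3.6] states
$$\mathbb P\Big(\lambda_{\max}\big(\textstyle\sum_jY_j\big)\ge w\Big)\le e^{-\theta w}\operatorname{tr}\exp\big(\textstyle\sum_j\log\mathbb Ee^{\theta Y_j}\big).$$
For $Y_j=x_j^2m_jm_j^\star$ and $\theta=1/(4r^2)$ we have $\log\mathbb Ee^{\theta Y_j}\preceq2\theta m_jm_j^\star$. Hence $\mathbb P(\|XM\|^2\ge2\|M\|^2+4r^2w)\le Ke^{-w}$. Writing $[Z]_t=(\mathbb E\|Z\|^t)^{1/t}$, with $t=C\ell$, this gives
$$[XM]_t\le C(\|M\|+r\sqrt t).\tag{11}$$
In particular $[XH_{II}]_t\le C\vartheta$ and $[XH_{Ik}]_t\le C\vartheta/\sqrt\ell$. Taking the maximum over $k$ inside the moment costs only a factor $K^{1/t}\le e$.

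Let $X'$ be an independent copy of $X$. Since $H_{II}$ has zero diagonal, Jensen's inequality and the substitution $(X\pm X')/\sqrt2$ give
$$[XH_{II}X]_t\le[XH_{II}X-X'H_{II}X']_t\le2[XH_{II}X']_t\le C\vartheta .$$
The last step is (11), applied conditionally with $M=H_{II}X'$.

The entries of $H_{II}x$ are Gaussian with variance at most $\kappa^2/\ell$. So, except with probability $K^{-m}/6$, we have $D_{jj}\le2+|x_j|$ for all $j$. Then $D=2D_1+D_2X$ with diagonal contractions $D_1,D_2$, and regularity follows from the moment bounds by Markov's inequality.

*Step 3: concentration for a regular record.* The norm $\|M\|_D=\|DMD\|$ is submultiplicative because $D\succeq\mathbb I$. It does not increase under multiplication by diagonal contractions, which includes passing to submatrices.

The Neumann series for the Schur complement gives $\|G^n-\mathbb I\|_D\le C\vartheta$. Summing over block diagonals yields $\|U\|_D,\|V\|_D\le C\vartheta$. On the non-zero rows of $V$ we have $s_j\le1$. Solving (9) therefore gives, for every sign vector $\sigma$,
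$$x=\Theta(\mathbb I+R)D\sigma,\qquad u=R'D\sigma,\qquad\|R\|_D,\|R'\|_D\le C\vartheta .$$
As $\Theta\preceq\mathbb I$, it follows that $\|x\|^2=\mathrm{const}+\langle\sigma,R''\sigma\rangle$ with $\|R''\|\le C\vartheta$.

Fix a smooth $f$ that is constant on $[1,\infty)$ and satisfies $f(w)\ge\log(1-w)$ for $w<1$, with equality for $w\le\frac12$. Lemma 2 applies, with $\Lambda=C$ and $b=C\vartheta$, to
$$F(\sigma)=\sum_j\Big(-\tfrac12\sigma_j(R''\sigma)_j+f\big(\sigma_j(R'D\sigma)_j\big)\Big).$$

Call $\sigma$ *good* if the corresponding $x$ satisfies
$$|\gamma_k^n-x_k|\le\tau_n/8\qquad\text{for all }n\text{ and all }k\notin J_n,\tag{12}$$
where $k$ ranges over the whole dictionary. It suffices to check the at most $S$ stages with $B_n\ne\emptyset$. Indeed, an empty stage leaves $J_n$ unchanged, and (12) is trivial once $J_n=I$.

By (3), with $h=h_{J_nk}$ extended by zero,
$$\gamma_k^n-x_k=\langle D\Theta h+DR^\star\Theta h,\sigma\rangle .$$
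The vector on the right has norm at most $\tau_n(\|Dh\|+C\vartheta\|h\|)\le C\tau_n\vartheta/\sqrt\ell$. For $n=0$ the last bound is regularity. For $n\ge1$ it holds because $D_{jj}\le2$ on $L_n$ and $\|h\|\le2\nu_I$. By Lemma 2 and a union bound, $\pi\propto e^F$ gives mass at least $1-K^{-m}/3$ to the good signs.

*Step 4: good signs are consistent with the record.* Let $\sigma$ be good and $j\in B_n$. By (12), $|u_j|\le\frac38$. Hence
$$\sigma_jp_j=1+s_j(1-\sigma_ju_j)>1 .$$
If $n\ge1$, we also have $\sigma_j(p_j+u_j)=1+s_j+(1-s_j)\sigma_ju_j\in[0,2]$, that is, $|\gamma_j^{n-1}|\le\tau_{n-1}$. For $i\le n-2$, (12) then gives $|\gamma_j^i|\le\frac98\tau_{n-1}+\frac18\tau_i<\tau_i$. By induction over the stages, $x$ produces the given record and signs.

So, up to a common factor, the conditional weights (10) equal $e^F$ on good signs and are at most $e^F$ elsewhere. The conditional probability of good signs is therefore at least their $\pi$-measure.

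Finally, (12) shows that no atom outside $I$ ever passes a threshold. It also shows that $j\in I$ is selected at the latest when $\frac98\tau_n<|x_j|$. Since $\min_j|x_j|\ge e^{-C\ell}$ except with probability $K^{-m}/3$, the theorem follows. ∎

By (7), the theorem applies to uniformly random supports whenever
$$\mu\lesssim\frac1{\log K}\qquad\text{and}\qquad S\lesssim\frac{K}{\|\Phi\|^2\log K}.$$
These are the conditions for $\ell_1$-minimisation in [4]. The total cost is $O(\log K)$ multiplications by $\Phi^\star$ and as many well-conditioned least squares problems.

## 5 Limits of Plain OMP

One might hope that plain OMP can make up for wrong choices by running longer. It cannot.

**Theorem 5.** *For infinitely many $d$ there is a dictionary in $\mathbb R^d$ with $K=d+1$, $\|\Phi\|\le2$ and $\mu\le2/\sqrt d$ that has the following property. Let $I$ be uniformly random of size $S\ge Cd^{3/4}\log d$. With probability $1-o(1)$ there are magnitudes $(c_j)_{j\in I}$ such that, for every choice of signs, OMP never selects all atoms of $I$.*

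The dictionary contains a regular simplex, whose atoms are linearly dependent. On a block of equally sized coefficients, OMP removes the atoms of one sign first. The remaining atoms then add up coherently and lure it into the simplex. Repeating this, we make OMP select all simplex atoms except two, both of which are in the support.

**Proof.** *The dictionary.* For large $n=2^R$ put
$$N=5R,\qquad M=\lceil n^2/N\rceil,\qquad\gamma=(NMn)^{-1/2},\qquad M_0=\lceil6/\gamma\rceil\le M/2 .$$
For $T\subseteq\{1,\dots,n\}$, let $V_T$ be the space of vectors in $\mathbb R^n$ that are supported on $T$ and have zero sum. Write $V$ when $T$ is the full set. The simplex atoms are
$$\psi_w=\lambda(e_w-\mathbf 1/n)\in V,\qquad\lambda=\sqrt{n/(n-1)},$$
and they sum to zero.

Consider the $N$ sets
$$A=\{w:\lfloor w/2^s\rfloor\equiv a\bmod5\},\qquad0\le s<R,\quad0\le a<5 .$$
Let $u_A$ be the projection of $\gamma\mathbf 1_A$ onto $V$, so that $\|u_A\|^2\le1/(4NM)$. For each $A$ we add a block of $M$ atoms $\varphi_{Aj}=u_A+f_{Aj}$. The $f_{Aj}$ lie in a separate orthogonal copy of $\mathbb R^M$ and have the positive definite Gram matrix
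$$g\,\mathbb I-\big(\tfrac1{2M}+\|u_A\|^2\big)\mathbf 1\mathbf 1^\star,\qquad g=1+\tfrac1{2M}.$$
All atoms have unit norm. The dimension is $d=n-1+NM\in[n^2,2n^2]$, and $\mu=1/(n-1)$. The parts $u_A$ together have Frobenius norm at most $\frac12$, so $\|\Phi\|\le\max\{\lambda,\sqrt g\}+\frac12\le2$.

*The signal.* The expected number of support atoms in each block is at least $2M_0$. The expected number of pairs $\{\psi_{2i-1},\psi_{2i}\}$ contained in the support is at least of order $\log^2d$. These counts are sums of negatively correlated indicators. By Chebyshev's inequality, with probability $1-o(1)$ the support contains $M_0$ atoms of every block and a pair $\psi_v,\psi_{v+1}$.

Let $T\supsetneq\{v,v+1\}$ be an interval, and choose $s$ with $|T|/4\le2^s<|T|/2$. Then $T$ meets at most five dyadic cells of length $2^s$, and has at least $2^s$ points on one side of the pair. The outermost cell on that side yields one of our sets $A$ such that
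$$0<|T\cap A|<|T|/2,$$
and $T\setminus A$ is again an interval containing the pair. Starting from $T_1=\{1,\dots,n\}$, we obtain distinct sets $A_1,\dots,A_q$ with $T_{i+1}=T_i\setminus A_i$ and $T_{q+1}=\{v,v+1\}$.

In block $A_i$ we call $M_0$ support atoms *active* and give them magnitude $\theta^i$. All other support atoms get magnitude $\theta^{q+1}$.

*The run.* We claim that for small $\theta$, OMP proceeds in rounds. In round $i$ it selects exactly the active atoms of block $A=A_i$ and the $\psi_w$ with $w\in T_i\cap A$. To prove this, divide the residual by $\theta^i$ and drop the terms of order $\theta$. There are finitely many states, and all comparisons below are strict, so they persist for small $\theta$.

At any moment of round $i$, let $T$ index the unselected simplex atoms. The selected ones span $V\ominus V_T$, which contains $u_{A_1},\dots,u_{A_{i-1}}$. Let $u'$ be the projection of $u_A$ onto $V_T$. The residual then has the form
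$$r=\sum_{j\text{ active}}z_j(u'+f_{Aj}),$$
with $z_j=\sigma_j$ for the unselected active atoms. Let $\Sigma$ be the sum of these signs, and $\Sigma'=\sum_jz_j$. Setting $z_j=0$ for inactive atoms, we have
$$\langle\varphi_{Aj},r\rangle=gz_j-\omega\Sigma',\qquad\omega=\tfrac1{2M}+\|u_A\|^2-\|u'\|^2\in\big(0,\tfrac3{4M}\big].$$
If $p$ active atoms have been selected, orthogonality gives $\Sigma'=\Sigma/(1-p\omega/g)$. So $\Sigma'$ has the sign of $\Sigma$, and
$$|\Sigma'|\ge|\Sigma|,\qquad\omega|\Sigma'|\le\omega M_0\le\tfrac38 .$$

First suppose that $T\cap A\ne\emptyset$. If $\Sigma=0$, only active atoms correlate with $r$, so OMP selects one of them.

If $\Sigma\ne0$, put $\alpha=|T\cap A|/|T|<\frac12$. The atoms $\psi_w$ with $w\in T\cap A$ have inner product of modulus
$$Y=\lambda\gamma(1-\alpha)|\Sigma'|>\gamma|\Sigma'|/2 .$$
This exceeds the value $\lambda\gamma\alpha|\Sigma'|$ for the other unselected simplex atoms. It also exceeds the bound $|\Sigma'|/M$, which holds for the inactive atoms and for the atoms of all other blocks.

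An active atom with the sign of $\Sigma$ has inner product of modulus $g-\omega|\Sigma'|$. It loses against any active atom of the opposite sign. Once no atom of the opposite sign is left, $|\Sigma|\ge M_0/2$, and it loses against $Y>\frac32$. Thus OMP selects only active atoms of the minority sign and atoms $\psi_w$ with $w\in T\cap A$, until $T\cap A=\emptyset$.

From then on $u'=0$. The remaining active atoms have inner products of modulus at least $\frac58$, and all other atoms at most $\frac38$. So the round ends as claimed.

After round $q$, all simplex atoms except $\psi_v$ and $\psi_{v+1}$ have been selected. The atoms selected by OMP are always linearly independent. It can therefore never select both of these support atoms. ∎

In the same dictionary, and for the same magnitudes, BP succeeds with high probability up to $S\approx d/\log d$, and OMP$_\beta$ up to $S\approx d/\log^7d$. At $S\approx d^{3/4}\log d$, Theorem 1 allows $\beta=d^{1/8-o(1)}$. Giving up a fraction $d^{-1/8+o(1)}$ of the largest inner product then turns certain failure into success with high probability.

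## 6 Discussion

Greedy methods do not need decaying coefficients to get past the square-root bottleneck. For arbitrary magnitudes, plain OMP is polynomially weaker than BP, and a vanishing amount of randomisation closes the gap up to logarithmic factors. For Gaussian coefficients, stagewise selection matches the classical BP guarantee up to constants. Both positive results rest on the fact that the signs remain centred and sub-Gaussian after conditioning on all choices of the algorithm.

Several questions remain. The logarithmic powers in Theorems 1 and 3 are probably not optimal. The magnitudes in Theorem 5 are adapted to the support, and we have not decided whether plain OMP reaches nearly linear sparsity for Gaussian coefficients. It would also be interesting to apply Lemma 2 to algorithms that can discard atoms, such as Hard Thresholding Pursuit, and to use Theorem 3 in the analysis of dictionary learning.
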